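\documentclass[aps,pre,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\begin{document}
\title{Heat engines at arbitrary power: \\
Which endoreversible models are low-dissipation models?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Low-dissipation and endoreversible engines are known to agree at optimal
power in linear response. We determine when their power--efficiency
fronts agree exactly, at any temperature difference. Among all continuous
heat-transfer laws, just three give agreement for four different ratios of
the contact sizes, and four cannot be replaced by three. Among heat
conductors, just two give agreement at all reservoir temperatures.
The linear irreversible law belongs to both lists: it reproduces a
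low-dissipation engine with a fixed ratio of contact times. We also bound
sharply the mismatch that appears when this ratio is optimized.
\end{abstract}
\maketitle

\section{Introduction}
An engine that delivers power must generate entropy, and so any theory of
finite-time cycles needs a model of the losses. The endoreversible model
attributes them to heat flow between the reservoirs and the working medium,
and requires a heat-transfer law \cite{Curzon1975,Chen1989}. The
low-dissipation model takes each loss to be inversely proportional to the
contact time, and names no mechanism \cite{Schmiedl2008,Esposito2010}.
Its trade-off between power and efficiency is known in detail
\cite{Holubec2016,Ma2018,Zhai2026,Ye2026}.

Johal \cite{Johal2017} showed that, for the linear irreversible law, the two
models are equivalent at optimal power and to first order in the temperature
difference. Later comparisons dealt with a family of power laws
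\cite{Gonzalez2017}, with Newton's law \cite{Zhang2020}, and with the cycle
periods in linear response \cite{Johal2026}. For general laws, the efficiency
at optimal power has been compared through second order
\cite{Sheng2015,Izumida2026}. The closest exact result is due to Ye and
Holubec \cite{Ye2022}, who found that Newton's law reproduces the optimal
performance of the low-dissipation model in a special parameter regime.
These works do not determine which laws admit an exact equivalence.

Here we answer that question, without assuming a small temperature difference
or a parametric form of the laws. We test the equivalence in two ways, by
changing the relative size of the contacts and by changing the reservoir
temperatures. Each test leads to a complete classification.

Section II describes the front of the low-dissipation model. Section III
treats the endoreversible model, and shows that two of its fronts determine
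both heat-transfer laws. Section IV contains the classifications, and a sharp
comparison of the two engines of Ref.~\cite{Johal2017}.

\section{Low-dissipation model: Operation at any power}
Let the reservoir temperatures be $T_h>T_c$, with $\Delta T=T_h-T_c$ and
$\eta_C=\Delta T/T_h$. The adiabatic steps take negligible time. We regard
the model as defined by
\be
Q_h=T_h\Delta S-\frac{\sigma_h}{\tau_h},\qquad
Q_c=T_c\Delta S+\frac{\sigma_c}{\tau_c},
\label{ld}
\ee
where $\Delta S,\sigma_h,\sigma_c$ are positive constants and $\tau_h,\tau_c$
are the contact times. With $\tau=\tau_h+\tau_c$, the mean heat currents are
$J_j=Q_j/\tau$, $j=h,c$. The power is $P=J_h-J_c$ and the efficiency is
$\eta=P/J_h$. At optimal power \cite{Esposito2010,Johal2017},
\be
\hat P=\frac{(\Delta T\Delta S)^2}{4(\sqrt{\sigma_h}+\sqrt{\sigma_c})^2},
\qquad \hat\eta=\frac{\eta_C}{2-\gamma\eta_C},
\ee
and $\tau_h/\tau=\gamma\equiv(1+\sqrt{\sigma_c/\sigma_h})^{-1}$.

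Away from this point, the model is used in two forms. With {\it free timing},
both contact times are adjusted \cite{Holubec2016,Ma2018}. With {\it locked
timing}, only the period is adjusted and $\tau_h/\tau$ stays equal to $\gamma$
\cite{Johal2019,Ye2026}. The latter form is also the tightly coupled,
minimally nonlinear model \cite{Izumida2012}. We treat both.

\subsection{The front}
For an engine of either model, let $\eta(P)$ be the supremum of the efficiency
over cycles with power at least $P$, for $0<P<P_{\max}$. We call this function
the {\it front}. Two engines between the same reservoirs are {\it equivalent}
if they have the same $P_{\max}$ and the same front.

As in Refs.~\cite{Zhai2026,Ye2026}, it is useful to work with supporting
lines. Define
\be
\Phi(r)=\sup\,(J_h-rJ_c),\qquad 1\le r<T_h/T_c,
\ee
where the supremum is over cycles. Only cycles with $P>0$ give positive
values, and for these
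\be
J_h-rJ_c=P\left[r-\frac{r-1}{\eta}\right].
\label{mono}
\ee
Where it is positive, this expression increases with $P$, and for $r>1$ it
increases strictly with $\eta$. So the front determines $\Phi$.

Conversely, suppose that the supremum is attained, that $\Phi$ is continuously
differentiable, and that $\Phi,\Phi'\to0$ as $r\to T_h/T_c$. A maximizing cycle
for $r>1$ then has $J_c=-\Phi'$ and $P=\Phi-(r-1)\Phi'$. It lies on the front,
by Eq.~(\ref{mono}). These powers cover $(0,P_{\max})$, so $\Phi$ determines
the front.

For the model (\ref{ld}), with $f=\tau_h/\tau$,
\be
J_h-rJ_c=\frac{(T_h-rT_c)\Delta S}{\tau}
-\frac{1}{\tau^2}\left[\frac{\sigma_h}{f}+\frac{r\sigma_c}{1-f}\right].
\ee
We maximize over $\tau$, and then either maximize over $f$ or set $f=\gamma$:
\bea
\Phi_{\rm free}&=&\frac{\hat P\,(T_h-rT_c)^2}
{(\Delta T)^2[\gamma+(1-\gamma)\sqrt r]^2},\label{phif}\\
\Phi_{\rm lock}&=&\frac{\hat P\,(T_h-rT_c)^2}
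{(\Delta T)^2[\gamma+(1-\gamma)r]}.\label{phil}
\eea
Both satisfy the above conditions. In the variables
\be
X=\sqrt{T_h/\Phi},\qquad Y=\sqrt{rT_c/\Phi},
\label{xy}
\ee
they become, respectively,
\bea
X^2-Y^2&=&2(b_hX+b_cY),\label{free}\\
(X^2-Y^2)^2&=&4(\mu_hX^2+\mu_cY^2),\label{lock}
\eea
where
\be
b_j=\frac{\sqrt{\sigma_j/T_j}}{\Delta S},\qquad
\mu_j=\frac{\sqrt{\sigma_j}(\sqrt{\sigma_h}+\sqrt{\sigma_c})}{T_j(\Delta S)^2}.
\label{bmu}
\ee
Every positive pair $(b_h,b_c)$ or $(\mu_h,\mu_c)$ occurs. In particular,
locking $f$ at a value other than $\gamma$ gives no new fronts.

\section{Endoreversible model with arbitrary laws}
Let the working medium have temperature $T_1$ at the hot contact and $T_2$ at
the cold contact, both in $[T_c,T_h]$. The heat fluxes are $q_h(T_1)$ and
$q_c(T_2)$. We assume only that each $q_j$ is continuous on $[T_c,T_h]$,
vanishes at $T_j$, and is positive elsewhere. The two laws need not be
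related. The contact times are $t_j=Q_j/q_j$, the currents are
$J_j=Q_j/(t_h+t_c)$, and endoreversibility requires
$Q_h/T_1=Q_c/T_2\equiv\Delta'S$.

We attach a multiplier $\omega^2$ to the entropy balance, as is standard in
the optimization of cycles \cite{Rozonoer1983}. For $\omega>0$, let
\bea
V_h(\omega)&=&\min_{T}\left[\frac{\omega^2}{T}+\frac{1}{q_h(T)}\right],
\label{vh}\\
V_c(\omega)&=&\max_{T}\left[\frac{\omega^2}{T}-\frac{1}{q_c(T)}\right].
\label{vc}
\eea
The extrema are attained, and both functions are continuous and strictly
increasing. Every cycle obeys $\omega^2\Delta'S+t_h\ge V_hQ_h$ and
$\omega^2\Delta'S-t_c\le V_cQ_c$. Hence
\be
V_hJ_h-V_cJ_c\le1,
\label{supp}
\ee
with equality exactly when $T_1$ and $T_2$ attain the extrema.

The ratio $V_h/\omega^2$ decreases strictly from $+\infty$ to $1/T_h$, while
$V_c/\omega^2$ increases strictly from $-\infty$ to $1/T_c$. They cross at a
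single point $\omega_*$. As $\omega$ runs over $[\omega_*,\infty)$,
$r=V_c/V_h$ runs over $[1,T_h/T_c)$, and Eq.~(\ref{supp}) gives
$\Phi(r)=1/V_h$. Thus the variables (\ref{xy}) separate the two contacts:
\be
X^2=T_hV_h(\omega),\qquad Y^2=T_cV_c(\omega).
\ee
As $\omega\to\infty$, we have $X/\omega\to1$ and $Y/\omega\to1$. Since $q_j$
vanishes continuously at $T_j$, we also have
\be
X^2-\omega^2\to+\infty,\qquad \omega^2-Y^2\to+\infty.
\label{div}
\ee
Finally, wherever $V_j$ is differentiable, the optimal temperature and its
flux are given by
\be
\frac1T=\frac{dV_j}{d(\omega^2)},\qquad
\frac{1}{q_j(T)}=\left|V_j-\frac{\omega^2}{T}\right|.
\label{inv}
\ee

\subsection{Three solvable laws}
Consider the laws
\be
q_j(T)=\frac{|T_j-T|}{a_j^2}\left(\frac{T}{T_j}\right)^{n},
\qquad n=-1,0,1,
\label{laws}
\ee
with $a_j>0$ and the same $n$ at both contacts. The case $n=0$ is Newton's
law. The case $n=-1$ is the linear irreversible law,
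$q_j=\alpha_j|T^{-1}-T_j^{-1}|$ with $\alpha_j=T_j^2/a_j^2$. For $n=1$, the
entropy flux $q_j/T$ is linear in the temperature difference.

With $u=|T_j/T-1|$, Eqs.~(\ref{vh}) and (\ref{vc}) read
\begin{align*}
X^2&=\min_u\,[\omega^2(1+u)+a_h^2(1+u)^{n+1}/u],\\
Y^2&=\max_u\,[\omega^2(1-u)-a_c^2(1-u)^{n+1}/u].
\end{align*}
We may let $T_1$ range over $(0,T_h)$ and $T_2$ over $(T_c,\infty)$. Indeed,
when $V_c\ge V_h$, equality in Eq.~(\ref{supp}) forces $Q_h>Q_c$, so the
optimizers obey $T_c<T_2<T_1<T_h$. For $\omega\ge\omega_*$, we find
\begin{align*}
n&=1:& X^2-2a_hX&=\omega^2=Y^2+2a_cY,\\
n&=0:& X-a_h&=\omega=Y+a_c,\\
n&=-1:& X^2-2a_h\omega&=\omega^2=Y^2+2a_c\omega.
\end{align*}
Put $A=a_h+a_c$. The first two cases satisfy Eq.~(\ref{free}). In the third,
$X^2-Y^2=2A\omega$ and $a_cX^2+a_hY^2=A\omega^2$, so Eq.~(\ref{lock}) holds.
The constants are
\bea
n=1:&\quad& b_h=a_h,\quad b_c=a_c,\label{m1}\\
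n=0:&\quad& b_h=b_c=A/2,\label{m0}\\
n=-1:&\quad& \mu_h=Aa_c,\quad \mu_c=Aa_h.\label{mm}
\eea
So each law is exactly equivalent to a low-dissipation model, with free
timing for $n=0,1$ and locked timing for $n=-1$.

This direction is elementary. For $n=1$ the heats per cycle have the form
(\ref{ld}), and $n=0$ is the coincidence noted in Ref.~\cite{Ye2022}. The case
$n=-1$ also follows from the known power--efficiency curve of that law
\cite{Chen1989,Johal2026}; see Ref.~\cite{Johal2018} for a common description
of such models through a mean heat. Our main task is the converse.

\subsection{Two fronts determine the laws}
Changing the area of a contact multiplies its flux by a constant. A common
factor only rescales the power, so we keep $q_h$ and replace $q_c$ by
$q_c/\lambda^2$. We call $\lambda>0$ the {\it size ratio}. Then $X$ is
unchanged, and $Y$ becomes
\be
Y_\lambda(\omega)=\lambda Y(\omega/\lambda).
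\ee
By the monotonicity of $V_j/\omega^2$, the crossing point $\omega_*(\lambda)$
increases with $\lambda$, while $\omega_*(\lambda)/\lambda$ decreases.

Through Eq.~(\ref{xy}), the front at ratio $\lambda$ determines a strictly
increasing function $g_\lambda$ such that $Y_\lambda=g_\lambda(X)$ for
$\omega\ge\omega_*(\lambda)$. Take two ratios, with
$\kappa=\lambda_2/\lambda_1>1$. If $\omega\ge\omega_*(\lambda_1)$, then
$\kappa\omega\ge\omega_*(\lambda_2)$ and
$Y_{\lambda_2}(\kappa\omega)=\kappa Y_{\lambda_1}(\omega)$. Therefore
\be
X(\kappa\omega)=\varphi(X(\omega)),\qquad
\varphi=g_{\lambda_2}^{-1}\circ(\kappa g_{\lambda_1}).
\ee
Iterating, and using $X/\omega\to1$, we obtain
\be
\omega=\lim_{m\to\infty}\kappa^{-m}\varphi^{\circ m}(X(\omega)).
\label{lim}
\ee
So the two fronts determine $X(\omega)$ for all
$\omega\ge\omega_*(\lambda_1)$. The front at any ratio $\lambda\ge\lambda_1$
then gives $Y_\lambda(\omega)$ for $\omega\ge\omega_*(\lambda)$. If these
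functions are differentiable, Eq.~(\ref{inv}) gives both laws at every
temperature that the medium takes on those fronts.

Now suppose that both fronts obey Eq.~(\ref{free}) or Eq.~(\ref{lock}). Then
$d=X-Y_\lambda$ equals an analytic function of $d/X$, and $d/X\to0$. By the
implicit function theorem, $d$ is analytic in $1/X$ near zero. Hence
$\varphi(x)-\kappa x$ is analytic in $1/x$ near zero.

For such a map, with $\kappa>1$, Koenigs' theorem \cite{Milnor} states that
$\kappa^{-m}\varphi^{\circ m}(x)$ converges near infinity to an analytic
function $x+O(1)$. The inverse $\chi$ of this function solves
$\chi(\kappa\omega)=\varphi(\chi(\omega))$. Equation (\ref{lim}) therefore
yields convergent series for large $\omega$:
\be
\begin{split}
X&=\omega+a_h+\sum_{m\ge1}x_m\omega^{-m},\\
Y&=\omega-a_c+\sum_{m\ge1}y_m\omega^{-m}.
\end{split}
\label{ser}
\ee
Here $a_h,a_c>0$, by Eq.~(\ref{div}). Note that this regularity follows from
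the equivalence, although the laws were only assumed continuous.

\section{The comparison}
We first list the conditions that a low-dissipation front at ratio $\lambda$
imposes on the series (\ref{ser}). From now on, $A=a_h+\lambda a_c$.

For locked timing, let $X_m$ and $Y_m$ be the coefficients of $\omega^{-m}$ in
$X^2$ and $Y^2$. Then
$G=X^2-Y_\lambda^2=2A\omega+\sum_{m\ge0}G_m\omega^{-m}$, with
$G_m=X_m-\lambda^{m+2}Y_m$. Equation (\ref{lock}) reads
$G^2+4\mu_cG=4(\mu_h+\mu_c)X^2$. The orders $\omega^2$ and $\omega$ give
\be
\mu_h+\mu_c=A^2,\qquad 2\mu_c=2Aa_h-G_0.
\label{l0}
\ee
With these, the orders $\omega^0$ and $\omega^{-1}$ give
\begin{gather}
G_0^2+4A(\lambda a_cX_0+\lambda^2a_hY_0)=4AG_1,\label{l1}\\
X_2-\lambda a_cX_1-\lambda^3a_hY_1-\lambda^4Y_2=0.\label{l2}
\end{gather}

For free timing, the leading order of Eq.~(\ref{free}) gives $b_h+b_c=A$. Put
$\delta=a_h-b_h=b_c-\lambda a_c$, $\xi=X-a_h$ and
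$\zeta=Y_\lambda+\lambda a_c$. Then Eq.~(\ref{free}) becomes
\be
(\xi-\zeta)(\xi+\zeta+2\delta)=b_h^2-b_c^2.
\label{fac}
\ee
Its constant term is
\be
b_h^2-b_c^2=2(x_1-\lambda^2y_1).
\label{f0}
\ee
Since the left side equals $A(a_h-\lambda a_c-2\delta)$, we get
\be
\delta=\frac{e_h-\lambda^2e_c}{2(a_h+\lambda a_c)},
\label{del}
\ee
with $e_h=a_h^2-2x_1$ and $e_c=a_c^2-2y_1$. Let $\tilde x_m$ and $\tilde y_m$
be the coefficients of $\omega^{-m}$ in $(X-a_h)^2$ and $(Y+a_c)^2$. The
remaining orders, $m\ge1$, give
\be
\tilde x_m-\lambda^{m+2}\tilde y_m+2\delta\,(x_m-\lambda^{m+1}y_m)=0.
\label{fm}
\ee

\subsection{Varying the size of a contact}
We now prove the first classification.

{\it Fix $T_h>T_c$. Suppose that, for four distinct size ratios, an
endoreversible engine is equivalent to a low-dissipation engine with free
timing. Then its laws are those of Eq.~(\ref{laws}), with $n=0$ at both
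contacts or $n=1$ at both contacts. For locked timing, the same holds with
$n=-1$.}

The low-dissipation constants may depend on the ratio in any way. The
conclusion holds at all temperatures used on the four fronts, that is,
between each $T_j$ and the temperatures of the medium at optimal power.
Nothing can be inferred outside these ranges, since lowering a flux there
leaves the fronts unchanged.

Let the ratios be $\lambda_1<\lambda_2<\lambda_3<\lambda_4$. By Section III~B,
the series (\ref{ser}) exist. It is enough to show that the four fronts have
the constants (\ref{m1}), (\ref{m0}) or (\ref{mm}), with $a_c$ replaced by
$\lambda a_c$. They then coincide with the fronts of a law (\ref{laws}), and
Eqs.~(\ref{lim}) and (\ref{inv}) identify the fluxes.

{\it Locked timing.} The polynomial (\ref{l2}) has at most four terms and
has four positive roots. By Descartes' rule of signs it vanishes identically,
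so $X_1=Y_1=0$. Equation (\ref{l1}) becomes
\begin{multline}
X_0^2+4a_ha_cX_0\lambda+(4a_c^2X_0+4a_h^2Y_0-2X_0Y_0)\lambda^2\\
+4a_ha_cY_0\lambda^3+Y_0^2\lambda^4=0.
\end{multline}
Unless this polynomial is zero, four positive roots require the signs
$+,-,+,-,+$. But then $X_0,Y_0<0$, which makes the middle coefficient
negative. Hence $X_0=Y_0=0$, and Eq.~(\ref{l0}) gives the constants
(\ref{mm}).

{\it Free timing.} If $e_h=e_c=0$, then $\delta=0$, which is the case
(\ref{m1}). So assume $(e_h,e_c)\ne(0,0)$. We show that the series
(\ref{ser}) terminate.

Let $\nu=\delta/\lambda$, and write $\delta_i,\nu_i$ for the values at
$\lambda_i$. For each $m$, Eq.~(\ref{fm}) is a homogeneous linear system for
$(\tilde x_m,2x_m,-\tilde y_m,-2y_m)$, with rows
$(1,\delta_i,\lambda_i^{m+2},\lambda_i^{m+2}\nu_i)$. Laplace expansion gives
its determinant as
\be
\sum_{k<l}\pm(\delta_{i'}-\delta_i)(\nu_l-\nu_k)(\lambda_k\lambda_l)^{m+2},
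\label{det}
\ee
where $\{i,i'\}$ is the complement of $\{k,l\}$. Consider the pairs
\be
\{1,2\},\quad\{1,3\},\quad\{2,4\},\quad\{3,4\}.
\label{pairs}
\ee
This list is closed under complements. For each pair in it,
$\lambda_k\lambda_l$ differs from the other five products.

The function (\ref{del}) is an affine function of $\lambda$ plus a multiple of
$1/(a_h+\lambda a_c)$. It is not constant, because its numerator is nonzero
and has no linear term. So it is injective, strictly convex or strictly
concave for $\lambda>0$. If such a function takes equal values on each of two
distinct pairs of points, one pair lies strictly inside the other. No two of
the pairs (\ref{pairs}) are so placed. Hence $\delta$ takes equal values on at
most one of them.

The same holds for $\nu$, which has the form (\ref{del}) in the variable
$1/\lambda$. Thus at least two of the four corresponding terms in
Eq.~(\ref{det}) are nonzero, and no other term shares their bases. The largest
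base with a nonzero total coefficient dominates as $m\to\infty$. So the
determinant is nonzero, and $x_m=y_m=0$, for all large $m$.

Both factors in Eq.~(\ref{fac}) are now Laurent polynomials in $\omega$. If
$b_h\ne b_c$, their product is a nonzero constant, so each is a monomial. The
second factor has leading term $2\omega$ and constant term $2\delta$, so
$\delta=0$. By Eq.~(\ref{del}), this happens for at most one ratio. At the
other three, $b_h=b_c$, and Eq.~(\ref{f0}) gives $x_1=y_1=0$. Then $b_h=b_c$
at all four ratios. This is the case (\ref{m0}), and the proof is complete.

\subsection{Three ratios are not enough}
For free timing, the number four is the best possible. By Koenigs' theorem,
there is a function $\xi(\omega)=\omega+O(1)$, analytic for large $\omega$,
such that
\be
[\xi(2\omega)+5]^2=[2\xi(\omega)+5]^2-240.
\label{ex}
\ee
The order $\omega$ shows that $\xi$ has no constant term. Put $X=\xi+12$ and
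$Y=\xi-6$. Equation (\ref{free}) can be written as
$(X-b_h)^2-(Y_\lambda+b_c)^2=b_h^2-b_c^2$. By Eq.~(\ref{ex}), it holds for
\be
(\lambda;b_h,b_c)=(\tfrac12;\tfrac{19}{2},\tfrac{11}{2}),\ \ (1;9,9),\ \
(2;7,17).
\ee

These functions come from admissible laws. For large $\omega$,
$X^2=\omega^2+24\omega+\cdots$ is strictly concave in $\omega^2$, and
$Y^2=\omega^2-12\omega+\cdots$ is strictly convex. Equation (\ref{inv}) then
defines continuous fluxes on fixed one-sided neighborhoods of $T/T_j=1$,
positive except at $T_j$. Each temperature labels a tangent line, so
Eqs.~(\ref{vh}) and (\ref{vc}) return $X$ and $Y$ for large $\omega$.

Now take $T_h/T_c$ close enough to one. Both fluxes are then defined on
$[T_c,T_h]$, and the three crossing points lie in the region of large
$\omega$. Beyond them the optimizers lie in $(T_c,T_h)$, as in Section III~A.
The engine thus has three exact low-dissipation fronts. Its laws are not those
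with $n=0$, because $b_h\ne b_c$ at $\lambda=2$. They are not those with
$n=1$, because $b_h$ changes with $\lambda$.

\subsection{Varying the reservoir temperatures}
Next we keep the contacts fixed, with $\lambda=1$, and change the reservoirs.
We must then say how the fluxes depend on $T_j$. We take each contact to be a
heat conductor,
\be
q_j(T)=\Big|\int_T^{T_j}K_j(T')\,dT'\Big|,
\ee
where the conductances $K_h$ and $K_c$ are smooth and positive on an open
interval $I$. This includes Fourier conduction with any smooth conductivity,
and thermal radiation. The second classification is as follows.

{\it The engine is equivalent to a low-dissipation engine with free timing,
for all $T_c<T_h$ in $I$, if and only if both conductances are constant. For
locked timing, the condition is that both are proportional to $T^{-2}$.}

These are the laws $n=0$ and $n=-1$, so only necessity remains. Let $(Z,s)$
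stand for $(X,a_h)$ or $(Y,-a_c)$, where $a_j=K_j(T_j)^{-1/2}$. Write the
signed flux as $\int_T^{T_j}K_j\,dT'=T_ju/R(u,T_j)$, now with $u=T_j/T-1$. The
function $R$ is smooth and positive, and $R(0,T_j)=s^2$. With $v=\omega u$,
the quantity $(Z^2-\omega^2)/\omega$ is the extremum of
$v+R(v/\omega,T_j)/v$. As $\omega\to\infty$, the optimizer tends to the
nondegenerate critical point $v=s$.

By the implicit function theorem, this extremum is smooth in $(1/\omega,T_j)$
near $1/\omega=0$. So Eq.~(\ref{ser}) holds as an asymptotic expansion, which
may be differentiated term by term. The coefficients for each contact depend
only on its own $T_j$. Equations (\ref{l0})--(\ref{fm}) remain valid, and show
that $\mu_j$ or $b_j$ is smooth in the temperatures.

Differentiating Eqs.~(\ref{vh}) and (\ref{vc}) at the optimum gives
$\partial V_j/\partial T_j=-K_j(T_j)/q_j^2$. With Eq.~(\ref{inv}) and
$D=T_j\,\partial/\partial T_j$, this reads
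\be
s^2(1-D)Z^2=\left(Z^2-\frac{\omega}{2}\frac{\partial Z^2}{\partial\omega}\right)^2.
\label{pde}
\ee
Insert $Z^2=\omega^2+2s\omega+Z_0+Z_1/\omega+\cdots$. The order $\omega$ gives
\be
Z_0=s(s-Ds).
\label{z0}
\ee
Where $Ds\ne0$, we may use $s$ as the variable, and the order $\omega^0$ gives
\be
3sZ_1=(s^2-Z_0)\left(Z_0-s\frac{dZ_0}{ds}\right).
\label{z1}
\ee

For each contact, the open intervals on which $Ds$ vanishes identically or
nowhere have a dense union in $I$. Choose one such interval for $T_h$, and a
lower one for $T_c$. By continuity, it suffices to prove on these intervals
that $Ds=0$ for free timing, and $Ds=s$ for locked timing. There are three
cases.

{\it (i) One conductance is constant.} That contact has $Z=\omega+s$ for large
$\omega$. Solving Eq.~(\ref{free}) or (\ref{lock}) for the other contact gives
$Z^2$ as a polynomial in $\omega$ plus $c\sqrt{\Pi(\omega)}$, where $c\ne0$
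and $\Pi$ is a monic quadratic. If the constant conductance is the hot one,
\[
\Pi=(X-b_h)^2+b_c^2-b_h^2\quad\text{or}\quad \Pi=X^2+\mu_c^2/A^2 .
\]
If it is the cold one, replace $X$ by $-Y$ and exchange $h$ and $c$.

The roots of $\Pi$ are distinct, except for free timing with $b_h=b_c$. If
they are distinct, continue Eq.~(\ref{pde}) analytically to a nonzero root.
Its right side diverges there as $\Pi^{-1}$, and its left side at most as
$\Pi^{-1/2}$, which is impossible. So the timing is free and $b_h=b_c$. Then
$X-Y$ is independent of $\omega$, and both contacts have $Z=\omega+s$.
Equation (\ref{z0}) gives $Ds=0$ for both.

In the other two cases, $Ds\ne0$ at both contacts. We take $a_h$ and $a_c$ as
independent variables, and a prime denotes the derivative of a coefficient
with respect to its own variable.

{\it (ii) Locked timing.} The mixed derivative of Eq.~(\ref{l2}) is
$X_1'+Y_1'=0$, so $X_1$ and $Y_1$ are affine functions. For fixed $a_c$,
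Eq.~(\ref{l1}) defines a conic in the $(a_h,X_0)$ plane. Its terms in $X_0^2$
and $a_hX_0$ are $X_0^2+4a_ca_hX_0$, so different values of $a_c$ give
nonproportional equations. Two such conics can share an arc only along a line.
Hence $X_0=\beta_ha_h+c_0$, with constants $\beta_h$ and $c_0$.

Equation (\ref{z1}) now gives $3a_hX_1=c_0(a_h^2-\beta_ha_h-c_0)$. As $X_1$ is
affine, $c_0=0$ and $X_1=0$. In the same way, $Y_0=\beta_ca_c$ and $Y_1=0$.
Equation (\ref{l1}) reduces to the polynomial identity
\[
(\beta_ha_h-\beta_ca_c)^2+4(\beta_h+\beta_c)a_ha_c(a_h+a_c)=0 .
\]
Thus $\beta_h=\beta_c=0$. By Eq.~(\ref{z0}), $Ds=s$ at both contacts.

{\it (iii) Free timing.} We show that this case cannot occur. Since
$X_0=a_h^2+2x_1$ and $X_1=2x_2+2a_hx_1$, Eqs.~(\ref{z0}) and (\ref{z1}) give
$x_1\ne0$ and
\be
3a_hx_2=2x_1(a_hx_1'-x_1-a_h^2).
\label{x2}
\ee
So $x_1$ and $x_2$ cannot both be constant on an interval. The same is true of
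$y_1$ and $y_2$. Equation (\ref{fm}) for $m=1,2$ gives
\be
x_2-y_2=-\delta(x_1-y_1),\quad
\tilde x_2-\tilde y_2=2\delta^2(x_1-y_1).
\label{two}
\ee
Differentiate both relations with respect to $a_h$, and add $4\delta$ times
the first result to the second. The derivative of $\delta$ cancels, leaving
\be
\tilde x_2'+4\delta x_2'+2\delta^2x_1'=0.
\ee
Shrink the intervals so that $(x_1',x_2')$ and $(y_1',y_2')$ are nowhere zero.
Then $\delta$ is a root of a nonzero polynomial whose coefficients depend only
on $a_h$. Being continuous, it is independent of $a_c$. The same argument at
the cold contact makes it independent of $a_h$.

With $\delta$ constant, Eqs.~(\ref{del}) and (\ref{two}) give
$x_1=a_h^2/2-\delta a_h+{\rm const}$ and $x_2=-\delta x_1+{\rm const}$. The
left side of Eq.~(\ref{x2}) then has degree at most three, whereas the right
side has leading term $-a_h^4/2$. This contradiction completes the proof.

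\subsection{The linear irreversible law}
We return to the two engines of Ref.~\cite{Johal2017}. Let
$\bar\gamma=(1+\sqrt{\alpha_c/\alpha_h})^{-1}$. Solving Eqs.~(\ref{bmu}) and
(\ref{mm}) gives the exact correspondence
\be
\sigma_h\alpha_c=\sigma_c\alpha_h=T_h^2T_c(1-\bar\gamma\eta_C)(\Delta S)^2,
\label{map}
\ee
so that $\gamma=\bar\gamma$. Thus the hot dissipation constant is paired with
the cold conductance.

Reference \cite{Johal2017} found $\gamma=1-\bar\gamma$, by matching the heats
to first order at $\Delta'S=\Delta S$. With that choice, the efficiencies at
optimal power differ at order $\eta_C^2$ unless $\alpha_h=\alpha_c$. With
Eq.~(\ref{map}) and locked timing, both heat currents agree along the whole
front. We may then choose $\Delta'S$ at each point so that the periods agree,
and with them the heats and the work per cycle. The individual contact times
need not agree.

It remains to compare the linear law with the same low-dissipation engine
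under free timing. Let $P_{\rm lin}(\eta)$ and $P_{\rm free}(\eta)$ be their
largest powers at efficiency at least $\eta$, for $\hat\eta<\eta<\eta_C$. From
Eqs.~(\ref{phif}) and (\ref{phil}),
\be
C(r)\equiv\frac{\Phi_{\rm free}}{\Phi_{\rm lock}}
=1+\gamma(1-\gamma)\left[\frac{\sqrt r-1}{\gamma+(1-\gamma)\sqrt r}\right]^2,
\ee
which increases with $r$.

By Eq.~(\ref{mono}), each engine obeys $P(\eta)[r-(r-1)/\eta]\le\Phi(r)$.
Equality holds at a value of $r$ whose maximizing cycle has efficiency $\eta$.
Such a value exists, because this efficiency varies continuously from
$\hat\eta$ to $\eta_C$. Call these values $r_{\rm free}$ and $r_{\rm lin}$.
Using each of them for both engines, we get
$C(r_{\rm free})\le P_{\rm free}/P_{\rm lin}\le C(r_{\rm lin})$. Since
$[\gamma+(1-\gamma)\sqrt r]^2\ge4\gamma(1-\gamma)\sqrt r$, it follows that
\be
1\le\frac{P_{\rm free}(\eta)}{P_{\rm lin}(\eta)}\le C\!\left(\frac{T_h}{T_c}\right)
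\le\frac{(\sqrt{T_h}+\sqrt{T_c})^2}{4\sqrt{T_hT_c}}.
\label{gap}
\ee

The first two bounds are approached as $\eta\to\hat\eta$ and $\eta\to\eta_C$,
respectively. The last is an equality for $\alpha_h/\alpha_c=T_h/T_c$. The
right side is $1+\eta_C^2/16+O(\eta_C^3)$, so the two powers agree to one
order beyond linear response, uniformly along the front. Even for $T_h=2T_c$,
they differ by less than $3.1\%$. A related sharp bound, on the efficiency
lost by locking the timing at given power, was obtained in Ref.~\cite{Ye2026}.

To conclude, exactly three heat-transfer laws make an endoreversible engine
equivalent to a low-dissipation engine for all contact sizes, and four size
ratios already exclude every other law. Two of the three, Newton's law and the
linear irreversible law, describe heat conductors. They are the only
conductors for which the equivalence holds at all reservoir temperatures. The
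linear-response equivalence of Ref.~\cite{Johal2017} thus has an exact
counterpart, Eq.~(\ref{map}), valid at every power and every temperature
difference.

\begin{thebibliography}{99}
\bibitem{Curzon1975} F. L. Curzon and B. Ahlborn, Am. J. Phys. {\bf 43}, 22 (1975).
\bibitem{Chen1989} L. Chen and Z. Yan, J. Chem. Phys. {\bf 90}, 3740 (1989).
\bibitem{Schmiedl2008} T. Schmiedl and U. Seifert, Europhys. Lett. {\bf 81}, 20003 (2008).
\bibitem{Esposito2010} M. Esposito, R. Kawai, K. Lindenberg, and C. Van den Broeck,
Phys. Rev. Lett. {\bf 105}, 150603 (2010).
\bibitem{Holubec2016} V. Holubec and A. Ryabov, J. Stat. Mech. (2016) 073204.
\bibitem{Ma2018} Y.-H. Ma, D. Xu, H. Dong, and C.-P. Sun, Phys. Rev. E {\bf 98}, 042112 (2018).
\bibitem{Zhai2026} R. X. Zhai, arXiv:2605.02732.
\bibitem{Ye2026} Z. Ye, X. Sheng, Y. Hu, Z. Liu, and X.-Y. Wu, arXiv:2612.48755.
\bibitem{Johal2017} R. S. Johal, Phys. Rev. E {\bf 96}, 012151 (2017); arXiv:1704.00892.
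\bibitem{Gonzalez2017} J. Gonzalez-Ayala, J. M. M. Roco, A. Medina, and
A. Calvo Hern\'andez, Entropy {\bf 19}, 182 (2017).
\bibitem{Zhang2020} Y. Zhang and Y. Huang, Phys. Rev. E {\bf 102}, 012151 (2020).
\bibitem{Johal2026} R. S. Johal and R. Chakraborty, arXiv:2606.16314.
\bibitem{Sheng2015} S. Sheng and Z. C. Tu, Phys. Rev. E {\bf 91}, 022136 (2015).
\bibitem{Izumida2026} Y. Izumida, arXiv:2610.24434.
\bibitem{Ye2022} Z. Ye and V. Holubec, Phys. Rev. E {\bf 105}, 024139 (2022); arXiv:2112.08923.
\bibitem{Johal2019} R. S. Johal, Phys. Rev. E {\bf 100}, 052101 (2019).
\bibitem{Izumida2012} Y. Izumida and K. Okuda, Europhys. Lett. {\bf 97}, 10004 (2012).
\bibitem{Rozonoer1983} L. I. Rozonoer and A. M. Tsirlin, Autom. Remote Control {\bf 44}, 55 (1983).
\bibitem{Johal2018} R. S. Johal, Europhys. Lett. {\bf 121}, 50009 (2018); arXiv:1709.01893.
\bibitem{Milnor} J. Milnor, {\it Dynamics in One Complex Variable}, 3rd ed.
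(Princeton University Press, Princeton, 2006), Sec.~8. We apply the theorem in the
variable $1/x$, where the fixed point has multiplier $1/\kappa$.
\end{thebibliography}
\end{document}
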